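\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\sN}{{}^*\mathbb{N}}
\newcommand{\sZ}{{}^*\mathbb{Z}}
\newcommand{\sQ}{{}^*\mathbb{Q}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\FOM}{\mathrm{FO{+}MAJ}}
\newcommand{\Arb}{\mathrm{arb}}
\newcommand{\CFL}{\mathrm{CFL}}
\newcommand{\DCFL}{\mathrm{DCFL}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\LL}{\mathcal{L}[<,+]}

\begin{document}

\title{Non-definability of a one-counter language by majority formulas
over ($\mathbb{N}$,+)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study first-order logic over words with addition and with majority, counting
and monoidal quantifiers. We prove that it cannot define the language
$$H=\{a^nba^{2n}\mid n\geq 0\}^*.$$
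This is a deterministic one-counter language, and it lies in uniform $\AC$. Hence
$$\FOM[\Arb]\cap\CFL\;\neq\;\FOM[<,+]\cap\CFL,$$
which answers a question of McKenzie, Thomas and Vollmer. The same language
refutes their Uniformity Duality Property for first-order logic and the
deterministic context-free languages. To our knowledge no context-free language
was previously known to lie outside $\FOM[<,+]$.

The proof carries the method of Krebs and Sreejith for finite group quantifiers
over to the infinite group $\mathbb{Z}$.
\end{abstract}

\section{Introduction}
Suppose that a language is defined by a formula with arbitrary numerical
predicates (denoted $\Arb$), and is also accepted by a simple automaton. One may
hope that simple predicates are then enough to define it. For regular languages
this is the content of Straubing's conjecture \cite{str}. McKenzie, Thomas and
Vollmer \cite{mtv} put the question in general form. They attach to each language
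class $\mathcal C$ a set $\mathcal C^{\Nat}$ of numerical predicates, and say that
a set of quantifiers $\mathcal Q$ and the class $\mathcal C$ have the
\emph{Uniformity Duality Property} if
$$\mathcal Q[\Arb]\cap\mathcal C=\mathcal Q[<,\mathcal C^{\Nat}]\cap\mathcal C.$$
Straubing's conjecture and the Crane Beach conjecture \cite{bilst} are both
instances. For the context-free languages ($\CFL$) and the deterministic
context-free languages ($\DCFL$), the predicates $\mathcal C^{\Nat}$ amount to
addition.

For $\mathcal Q=\{\exists\}$ they refuted the property for several classes, among
them $\CFL$ and the Boolean closure of $\DCFL$. Their results do not cover $\DCFL$
itself. They also left the majority quantifier open, and asked whether
\begin{equation}\label{eq_question}
\FOM[\Arb]\cap\CFL=\FOM[<,+]\cap\CFL.
\end{equation}
We settle both cases in the negative with one language,
$H=\{a^nba^{2n}\mid n\geq0\}^*$. It is accepted by a deterministic one-counter
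automaton and is definable in $\FO[<,+,*]$. Our main result
(Theorem~\ref{thm_main}) is that $H$ cannot be defined using addition, even if
majority, counting and all finite monoid quantifiers are nested freely.

The interest of (\ref{eq_question}) comes from circuit complexity. The logic
$\FOM[\Arb]$ captures $\TC$ \cite{bis}. The logic $\FOM[<,+]$, which equals
$\MAJ[<]$ \cite{lange}, captures a highly uniform subclass of it \cite{bl}. No
context-free language is known to lie outside $\TC$. If (\ref{eq_question}) were
true, it would suffice to find one outside the subclass. We do find one, but it
lies in $\AC$, and so it refutes (\ref{eq_question}).

The earlier lower bounds for $\FOM[<,+]$ that we know of rest on the weakness of
the logic as a language for numbers. Lautemann et al.\ \cite{lmsv} showed that it
cannot define multiplication, and Ruhl \cite{ruhl} that it cannot express
deterministic transitive closure. Schweikardt \cite{schw} showed that its
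numerical relations are all semilinear. Semilinearity does not exclude any
context-free language, since by Parikh's theorem such a language meets every set
$u_1^*\cdots u_k^*$ in a semilinear set of exponents. Stronger methods are known
for the two-variable fragment \cite{bkr}. In the positive direction, Krebs, Lange
and Ludwig \cite{kll} proved that every visibly counter language in $\AC$ is
definable in $\FO[<,+]$. G\"oller and Grosshans \cite{gg} studied the visibly
pushdown languages in $\AC$.

Our method comes from the proof by Krebs and Sreejith \cite{ks} of the Crane Beach
property for monoid quantifiers with addition, which builds on
\cite{bli,rs}. They analyse a formula only on words whose marked positions are
powers of one large number. There, linear combinations with small coefficients are
ordered by their leading terms. These combinations are the \emph{boundary points}.
Between two of them a quantifier reads a periodic word, and its product is
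expressed through terms that each depend on one endpoint. Finally the boundary
points are split into boundedly many families, which are handled one at a time.

We treat counting as the quantifier of the group $\mathbb Z$. In a finite group,
enough repetitions of a period multiply to the identity. In $\mathbb Z$ they leave
a term $\theta p'-\theta p$, where $p,p'$ are the endpoints and $\theta$ is the
density of the period. So densities become coefficients of new boundary points,
and these coefficients cannot be bounded in terms of the formula. Indeed, $k$
marked positions at distance $R$ from each other let a formula multiply any number
up to $R$ by any number up to $k$. We therefore allow larger coefficients on
smaller numbers. The proof has three steps.
\begin{enumerate}
\item We fix a decreasing sequence of scales, each with its own field of
coefficients. In one \emph{round}, known numbers may be multiplied by coefficients
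of their own scale and added up.
\item We show that a formula of quantifier depth $q$ sees no more than is
generated in $3(2^q-1)$ rounds (Theorem~\ref{thm_collapse}). This is the main step.
\item We build words of $H$ in which the linear equation that certifies membership
takes as many rounds as we like to generate (Lemma~\ref{lem_rounds}).
\end{enumerate}
Counting a periodic interval as density times length is familiar from quantifier
elimination for Presburger arithmetic with counting \cite{schw,chm}. What we add
is control over which densities occur at which scale, and over the number of
rounds. To avoid long lists of constants we use nonstandard integers, as was done
for other inexpressibility results in \cite{bdlw,bk}.

Section~\ref{sec_results} states the main theorem and derives its consequences.
Section~\ref{sec_main} proves it, except for the lemma that evaluates a
quantifier. That lemma is proved in Section~\ref{sec_lemma}.

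\section{Preliminaries}
The positions of a word $w$ are $0,\dots,|w|-1$. Variables range over positions.
The logic $\LL$ has the letter predicates and all \emph{semilinear} numerical
predicates as atomic formulas. The latter are the Boolean combinations of linear
inequalities and congruences with integer coefficients; in particular they
include $<$ and $+$. The logic is closed under Boolean connectives and under the
following quantifiers, each of which binds one variable $z$.
\begin{itemize}
\item For a finite monoid $M=\{m_1,\dots,m_l,1\}$ and $m\in M$, the formula
$Q_M^mz\langle\psi_1,\dots,\psi_l\rangle$ labels each position by $m_j$, where $j$
is least such that $\psi_j$ holds there, and by $1$ if there is no such $j$. It is
true if the product of the labels from left to right is $m$. Special cases are
$\exists$, $\forall$ and the modular quantifiers.
\item $\exists^{=y}z\,\psi$ is true if exactly $y$ positions satisfy $\psi$.
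\item $\mathrm{Maj}\,z\,\psi$ is true if more than half of the positions satisfy
$\psi$.
\end{itemize}
Thus $\FOM[<,+]\subseteq\LL$. The \emph{depth} of a formula is its quantifier
nesting depth.

The logic $\FO[<,+,*]$ captures DLOGTIME-uniform $\AC$ \cite{bis}. We use two
standard facts about it.
\begin{lemma}[\cite{dlm,hab}]\label{lem_log}
On words of length $N$, formulas of $\FO[<,+,*]$ can count the elements of a
definable set up to the threshold $O(\log N)$, and can add $O(\log N)$ definable
numbers of $O(\log N)$ bits.
\end{lemma}

We write $\sN,\sZ,\sQ$ for the ultrapowers of $\Nat,\mathbb Z,\Rat$ by a fixed
nonprincipal ultrafilter on $\Nat$ (see \cite{gold}). A set, function or word is
\emph{internal} if it is an ultraproduct of ordinary ones. So an internal word has
a length in $\sN$, and a formula defines an internal set of its positions. From
Section~\ref{sec_main} on, ``integer'' means an element of $\sZ$, while ``finite''
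keeps its ordinary meaning. We use two principles.
\begin{description}
\item[Transfer.] First-order facts about ordinary objects hold for internal ones.
For instance, a nonempty internal subset of $\sN$ has a least element, and
internal sums and products obey the usual rules.
\item[Saturation.] If an internal set is contained in the union of internal sets
$X_0\subseteq X_1\subseteq\cdots$, indexed by $\Nat$, then it is contained in some
$X_n$.
\end{description}

\section{Results}\label{sec_results}
Let $H=\{a^nba^{2n}\mid n\geq0\}^*$.
\begin{theorem}[Main Theorem]\label{thm_main}
The language $H$ is not definable in $\LL$.
\end{theorem}
We prove this in Section~\ref{sec_main}. First we show that $H$ is easy in the two
senses that matter for duality.

\begin{lemma}\label{lem_easy}
The language $H$ is accepted by a deterministic one-counter automaton and is
definable in $\FO[<,+,*]$. If $w\in H$ and $\delta>0$, then $wa^\delta\notin H$.
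\end{lemma}
\begin{proof}
The automaton increments its counter on each $a$ until it reads a $b$. It then
decrements on every second $a$ until the counter is zero, and starts again. It
rejects if it meets a $b$ while decrementing, and accepts if the input ends at the
start of a cycle.

A word $w=a^{x_0}ba^{x_1}\cdots ba^{x_k}$ is in $H$ iff there are
$n_1,\dots,n_k\geq0$ such that, with $n_0=n_{k+1}=0$,
\begin{equation}\label{eq_gaps}
x_i=2n_i+n_{i+1}\qquad(0\leq i\leq k).
\end{equation}
These equations force $n_i=\sum_{j=1}^{i}(-2)^{j-1}x_{i-j}$. In particular
$x_0,\dots,x_{k-1}$ determine $x_k$, which gives the last claim.

Let $m$ be least with $2^m>|w|$. For $1\leq i\leq k$ put
$$\hat n_i=\Big(\sum_{j=1}^{\min(i,m)}(-2)^{j-1}x_{i-j}\Big)\bmod 2^m.$$
If $w\in H$ then $n_i=\hat n_i$, because $0\leq n_i<2^m$ and the omitted terms are
multiples of $2^m$. So $w\in H$ iff the numbers $\hat n_i$ satisfy
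(\ref{eq_gaps}). Given the position of the $i^{th}$ letter $b$,
Lemma~\ref{lem_log} lets a formula locate the $m$ preceding letters $b$ and
compute $\hat n_i$. One universal quantifier then checks (\ref{eq_gaps}).
\qed\end{proof}

\subsection{Failure of Uniformity Duality}
The first consequence is the answer to question (\ref{eq_question}).
\begin{corollary}
$\FOM[\Arb]\cap\CFL\neq\FOM[<,+]\cap\CFL$. The inequality remains true if $\Arb$
is replaced by $\{<,+,*\}$.
\end{corollary}
\begin{proof}
In both cases $H$ is in the left side by Lemma~\ref{lem_easy}, and is not in the
right side by Theorem~\ref{thm_main}.
\qed\end{proof}

The same argument covers a whole range of quantifiers and language classes.
\begin{corollary}
Let $\mathcal Q$ be a set of monoid, counting and majority quantifiers that
contains $\exists$. Let $\mathcal C$ contain the deterministic one-counter
languages and be contained in the Boolean closure of $\CFL$. Then the Uniformity
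Duality Property fails for $(\mathcal Q,\mathcal C)$. In particular
$\FO[\Arb]\cap\DCFL\neq\FO[<,+]\cap\DCFL$.
\end{corollary}
\begin{proof}
The numerical predicates of the Boolean closure of $\CFL$ are definable in
$\FO[<,+]$ \cite{mtv}. Hence $\mathcal Q[<,\mathcal C^{\Nat}]\subseteq\LL$, and
this class misses $H$. But $H\in\mathcal Q[\Arb]\cap\mathcal C$.
\qed\end{proof}
So the theorem of \cite{kll} on visibly counter automata does not extend to
deterministic counter automata.

\subsection{Context-free Quantifiers}
A unary \emph{groupoidal} quantifier tests whether the sequence of labels belongs
to a fixed context-free language \cite{lmsv}. Monoid and majority quantifiers are
of this kind.
\begin{corollary}
Over the predicates $<$ and $+$, the logic of all unary groupoidal quantifiers is
strictly more expressive than the logic of majority and all monoid quantifiers.
\end{corollary}
\begin{proof}
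The quantifier of $H$, applied to the letter predicates, defines $H$.
\qed\end{proof}
With multiplication the second logic captures uniform $\mathrm{NC}^1$ \cite{bis},
and it is open whether that class contains all context-free languages.

\section{Proof of the Main Theorem}\label{sec_main}
We compare two internal words $w$ and $w'$. The comparison is recorded by pairs
$(x,t)$, meaning that the number $x$ in $w$ corresponds to $x+t$ in $w'$.
Throughout, $d\geq2$ is a fixed ordinary number and $s=2^d$. The index $h$ ranges
over $0,\dots,d$.

\subsection{Scales and Spans}
We choose even numbers $k_0,\dots,k_d\in\sN$, starting from $k_0=4$. Given $k_h$,
put $m_{h,0}=k_h$ and $m_{h,n+1}=m_{h,n}!$, and let
$$I_h=\{x\in\sN\mid x\leq m_{h,n}\text{ for some }n\in\Nat\}.$$
By saturation $I_h\neq\sN$, and we take $k_{h+1}\notin I_h$. Each $I_h$ is closed
under sums, products, factorials and $x\mapsto2^x$. Let $K_h$ be the field of
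fractions $\pm x/y$ with $x,y\in I_h$ and $y\neq0$. Then
$\Rat=K_0\subset K_1\subset\dots\subset K_d$.

Next we pick $r\in\sN\setminus I_d$ and put $R_h=r^{s(d-h)}$. The \emph{scales}
are
$$V_h=\{x/m\mid x\in\sZ,\ 0<m\in I_d,\ |x/m|\leq m_{d,n}R_h
\text{ for some }n\in\Nat\}.$$
They are $K_d$-vector spaces with $V_0\supset V_1\supset\dots\supset V_d=K_d$. An
element of $V_0\setminus V_h$ is larger in absolute value than every element of
$V_h$. For $h<d$, let $\Delta_h$ be the set of integers in $V_{h+1}$ that are
divisible by every positive member of $I_h$. Let $\Delta_d=\{0\}$. Then $\Delta_h$
is a $K_h$-vector space, and $\Delta_0\supseteq\dots\supseteq\Delta_d$. We fix
$$\delta=k_d!\ \in\ \Delta_{d-1}.$$

The following is the leading-term principle behind the sorting tree of \cite{ks}.
\begin{lemma}\label{lem_lead}
Let $h<d$. Take finitely many distinct powers of $r$, each at least $rR_{h+1}$. If
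a $K_d$-linear combination of them lies in $V_{h+1}$, then all its coefficients
are zero.
\end{lemma}
\begin{proof}
After clearing denominators the coefficients are integers of absolute value at
most some $m\in I_d$. Let $r^e$ be the largest power with a nonzero coefficient.
The combination has absolute value at least $r^e-2mr^{e-1}\geq rR_{h+1}/2$, so it
is not in $V_{h+1}$.
\qed\end{proof}

A \emph{pair} is an element $(x,t)$ of $V_0\times\sQ$. We call $x$ its
\emph{value}, $t$ its \emph{shift} and $x+t$ its \emph{image}. For a set $A$ of
pairs, $A[h]$ is the set of its members with value in $V_h$, and $K_hA$ is the set
of finite $K_h$-linear combinations of its members. A \emph{span} is a set
$$A=K_0\Gamma_0+\dots+K_d\Gamma_d,$$
where each $\Gamma_h$ is a finite set of pairs with values in $V_h$, and
$(1,0)\in\Gamma_d$. One \emph{round} takes a set of pairs $A$ to
$$A^+=K_0A[0]+\dots+K_dA[d].$$
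This operation is monotone and $A\subseteq A^+$. We write $A^{(j)}$ for the result
of $j$ rounds. A round can enlarge a span, because large values may cancel, and
their small difference then admits more coefficients.

\begin{lemma}\label{lem_span}
If $A$ is a span, then so is $A^+$.
\end{lemma}
\begin{proof}
Let $U_h=\big(\sum_{j<h}K_j\Gamma_j\big)[h]$. Then
$A[h]=U_h+\sum_{j\geq h}K_j\Gamma_j$, and so $A^+=A+\sum_hK_hU_h$. The space
$K_hU_h$ lies in the $K_h$-space generated by the finite set
$\bigcup_{j<h}\Gamma_j$. Hence it has a finite basis, which we add to $\Gamma_h$.
\qed\end{proof}

A set $A$ of pairs is \emph{good} if for every $h$ the shifts of all members of
$A[h]$ lie in $\Delta_h$. Subsets of good sets are good.
\begin{lemma}\label{lem_sign}
Let $A$ be a good span and $(x,t)\in A$. Then $t$ is an integer divisible by every
positive $m\in\Nat$, and $x+t$ has the same sign as $x$. Consequently, sending
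values to images is a well-defined and strictly increasing map.
\end{lemma}
\begin{proof}
We have $t\in\Delta_0$. If $x\in V_d$ then $t=0$. Otherwise
$x\in V_h\setminus V_{h+1}$ for some $h<d$, and $t\in V_{h+1}$ gives $|t|<|x|$.
For the last claim, apply this to the difference of two pairs.
\qed\end{proof}

\subsection{From Quantifiers to Rounds}
Let $A$ be a good span and let $z\in V_0$ be an integer. The \emph{level} of $z$
over $A$ is the largest $h$ such that $z-x\in V_h$ for some $(x,t)\in A$. Every
such pair is called \emph{nearest} to $z$. Since $K_d(1,0)\subseteq A$, the level
is $d$ exactly when $z$ is a value of $A$. A \emph{partner} of $z$ over $A$ is an
integer $z+t+u$, where $(x,t)$ is nearest to $z$, the level of $z$ is $h$, and
$u\in\Delta_h$.

We first show that matching a position with a partner uses up about half of the
available rounds.
\begin{lemma}\label{lem_extend}
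Let $A$ be a span and $n\in\Nat$, and assume that $A^{(2n+3)}$ is good. Let $z'$
be a partner of $z$ over $A^{(2n+2)}$, and let $\zeta=(z,z'-z)$. Then
$(A+\Rat\zeta)^{(n)}$ is good.
\end{lemma}
\begin{proof}
Let $e=2n+2$. For $j\leq e$ let $h_j$ be the level of $z$ over $A^{(j)}$, let
$\sigma_j\in A^{(j)}$ be nearest to $z$, and put $\zeta_j=\zeta-\sigma_j$. The
value of $\zeta_j$ is in $V_{h_j}$, and $h_0\leq\dots\leq h_e$. We choose
$\sigma_e$ to be the pair that makes $z'$ a partner, so the shift $u$ of $\zeta_e$
lies in $\Delta_{h_e}$. Put
$$C_j=A^{(j+1)}+K_{h_j}\zeta_j.$$
Let $j\leq 2n$ and $\gamma=\alpha+\kappa\zeta_j\in C_j[h]$, where
$\alpha\in A^{(j+1)}$ and $0\neq\kappa\in K_{h_j}$. We claim that
\begin{equation}\label{eq_claim}
h\leq h_{j+2}\qquad\text{and}\qquad
K_h(\gamma-\kappa\zeta_{j+2})\subseteq A^{(j+3)}.
\end{equation}

{\bf Case $h\leq h_j$:} The first part is clear. We have $\alpha\in A^{(j+1)}[h]$
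and $\zeta_j-\zeta_{j+2}=\sigma_{j+2}-\sigma_j\in A^{(j+2)}[h_j]$. The second part
follows, because $\gamma-\kappa\zeta_{j+2}=\alpha+\kappa(\zeta_j-\zeta_{j+2})$ and
$K_h\subseteq K_{h_j}$.

{\bf Case $h>h_j$:} Now $\alpha=\gamma-\kappa\zeta_j\in A^{(j+1)}[h_j]$, so
$\alpha/\kappa\in A^{(j+2)}$. The pair
$\gamma/\kappa=\zeta-(\sigma_j-\alpha/\kappa)$ has its value in $V_h$, which shows
$h\leq h_{j+2}$. Therefore $\gamma/\kappa-\zeta_{j+2}\in A^{(j+2)}[h]$. The second
part follows, because $\kappa\in K_h$.

This proves (\ref{eq_claim}), and hence $K_h\gamma\subseteq C_{j+2}$. That
inclusion also holds when $\kappa=0$. So $C_j^+\subseteq C_{j+2}$. As
$A+\Rat\zeta\subseteq C_0$, we get $(A+\Rat\zeta)^{(n)}\subseteq C_{2n}$.

It remains to see that $C_{2n}$ is good. Let
$\gamma=\alpha+\kappa\zeta_{2n}\in C_{2n}[h]$. If $\kappa=0$, then $\gamma$ lies
in the good set $A^{(2n+3)}$. Otherwise (\ref{eq_claim}) gives $h\leq h_e$ and
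$\gamma-\kappa\zeta_e\in A^{(2n+3)}[h]$. The shift of this pair is in $\Delta_h$.
The shift of $\kappa\zeta_e$ is $\kappa u\in\Delta_{h_e}\subseteq\Delta_h$. So the
shift of $\gamma$ is in $\Delta_h$.
\qed\end{proof}

The next lemma evaluates a quantifier. Its proof is the subject of
Section~\ref{sec_lemma}.
\begin{lemma}\label{lem_quant}
Let $A$ be a good span containing $(N,N'-N)$, where $N,N'\in\sN$. Let $X$ be a
finite set, and let $\chi,\chi':\sZ\to X$ be internal functions such that
$\chi(z)=\chi'(z')$ whenever $z'$ is a partner of $z$ over $A$.
\begin{enumerate}
\item If $X$ is a monoid, then
$\prod_{0\leq z<N}\chi(z)=\prod_{0\leq z<N'}\chi'(z)$.
\item If $X=\{0,1\}$, then the sums $c=\sum_{0\leq z<N}\chi(z)$ and
$c'=\sum_{0\leq z<N'}\chi'(z)$ satisfy $(c,c'-c)\in A^+$.
\end{enumerate}
\end{lemma}

Let $w,w'$ be internal words over $\{a,b\}$ of lengths $N,N'$. A span $A$
\emph{links} $w$ to $w'$ if it contains $(N,N'-N)$ and has a subset whose values
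are exactly the positions of $b$ in $w$, and whose images are exactly the
positions of $b$ in $w'$. Let $e(q)=3(2^q-1)$. We can now carry out the second
step of the plan.

\begin{theorem}\label{thm_collapse}
Let the span $A$ link $w$ to $w'$, and let $A^{(e(q))}$ be good. Let
$\phi\in\LL$ have depth at most $q$, and let $(x_1,t_1),\dots,(x_l,t_l)\in A$,
where the $x_i$ are positions of $w$. Then
$$w\models\phi(x_1,\dots,x_l)\ \Leftrightarrow\
w'\models\phi(x_1+t_1,\dots,x_l+t_l).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_sign} the $x_i+t_i$ are positions of $w'$, and letter predicates
and congruences are preserved. An integer combination of the pairs $(x_i,t_i)$ and
$(1,0)$ lies in $A$, so linear inequalities are preserved too. Boolean connectives
are immediate.

We use induction on $q$. Let $\phi$ start with a quantifier that binds $z$, and
put $n=e(q-1)$, so that $e(q)=2n+3$. Let $\chi$ and $\chi'$ be the labellings
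which the arguments of the quantifier define on $w$ and $w'$. Their values lie in
the monoid, or in $\{0,1\}$ for counting and majority. Outside the words we give
them the identity of the monoid, respectively $0$. Both are internal.

By Lemma~\ref{lem_span}, $B=A^{(2n+2)}$ is a good span. Let $z'$ be a partner of
$z$ over $B$. The span $A'=A+\Rat(z,z'-z)$ links $w$ to $w'$, and $A'^{(n)}$ is
good by Lemma~\ref{lem_extend}. By Lemma~\ref{lem_sign}, $z$ is a position of $w$
iff $z'$ is a position of $w'$. If both are positions, the induction hypothesis
applies to $A'$. In either case $\chi(z)=\chi'(z')$.

So Lemma~\ref{lem_quant} applies to $B$. Its first part settles monoid
quantifiers. By its second part, the numbers of witnesses $c,c'$ satisfy
$(c,c'-c)\in B^+$, and $B^+=A^{(e(q))}$ is a good span. Lemma~\ref{lem_sign} now
gives $c=x_i\Leftrightarrow c'=x_i+t_i$ and $2c>N\Leftrightarrow2c'>N'$. This
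settles counting and majority.
\qed\end{proof}

\subsection{Constructing the Words}
For $0<v<s$ let $\nu(v)$ be the exponent of $2$ in $v$. These numbers form the
sequence $0,1,0,2,0,1,0,\dots$ and are less than $d$. Put
$$y_v=R_{\nu(v)}/r^v,\qquad D_v=2^{k_{\nu(v)}},$$
and also $y_0=y_s=0$ and $D_0=1$. For $h<d$, the number $R_h$ and the $y_v$ with
$\nu(v)=h$ are distinct powers of $r$ between $rR_{h+1}$ and $R_h$. Define
$$n_{v,i}=R_{\nu(v)}+(-2)^iy_v\qquad(0<v<s,\ \ 0\leq i<k_{\nu(v)}).$$
These numbers are positive, since $D_v<r$. Our words are
$$w=\prod_{v=1}^{s-1}\ \prod_{i=0}^{k_{\nu(v)}-1}a^{n_{v,i}}\,b\,a^{2n_{v,i}},
\qquad w'=wa^{\delta}.$$
By transfer and Lemma~\ref{lem_easy}, $w$ lies in the ultrapower ${}^*H$ of $H$,
and $w'$ does not.

Call the $v^{th}$ outer factor of $w$ its \emph{block} $v$. Put
$g_v=y_{v+1}-D_vy_v$ for $0\leq v<s$. As every $k_h$ is even, the maximal runs of
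$a$ in $w$ have the following lengths:
$$\begin{array}{ll}
R_0+g_0&\text{before the first }b,\\
3R_{\nu(v)}&\text{between two letters $b$ of block }v,\\
2R_{\nu(v)}+R_{\nu(v+1)}+g_v\quad&\text{between blocks $v$ and }v+1,\\
2R_0+g_{s-1}&\text{after the last }b.
\end{array}$$
So the $y_v$ appear in the word only through the $g_v$.

We now list the combinations that eliminate the $y_v$, one scale at a time. Let
$P_0=1$, and for $i<d$ let $T_i=2^{k_i}P_i$ and $P_{i+1}=T_iP_i$. Then
$T_i\in I_i$, and $T_i\notin K_{i-1}$ for $i\geq1$. Define sets of pairs
$\Lambda_i=\{\lambda_{i,l}\mid0\leq l<2^{d-i}\}$ by
$$\lambda_{0,l}=(g_l,0)\ \ (l<s-1),\qquad\lambda_{0,s-1}=(g_{s-1},\delta),$$
$$\lambda_{i+1,l}=T_i\lambda_{i,2l}+\lambda_{i,2l+1}.$$
By induction on $i$, the value of $\lambda_{i,l}$ is
\begin{equation}\label{eq_value}
y_{(l+1)2^i}-P_iD_{l2^i}\,y_{l2^i}\ \in V_i.
\end{equation}
Its shift is $\delta$ for the last $l$ and $0$ otherwise. In particular
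$\lambda_{d,0}=(0,\delta)$. This pair expresses the equation that $w$ satisfies
and $w'$ violates, and no good set contains it. Define spans
$$M_j=\sum_{i=0}^{j}K_i\Lambda_i+\sum_{i=0}^{d}K_i(R_i,0).$$

\begin{lemma}\label{lem_link}
The span $M_0$ links $w$ to $w'$.
\end{lemma}
\begin{proof}
The position $p$ of a letter $b$ is the sum of the runs to its left and of the
number of letters $b$ to its left. Thus it is a sum of some of
$g_0,\dots,g_{s-2}$, of multiples of the $R_h$ with coefficients at most
$3sk_h\in I_h$, and of an element of $I_d$. Since $R_d=1$, we get $(p,0)\in M_0$.
The letters $b$ have the same positions in $w'$. The length of $w$ is a sum of the
same kind in which $g_{s-1}$ also occurs, once. Hence $(|w|,\delta)\in M_0$.
\qed\end{proof}

The third step shows that each round advances by only one scale.
\begin{lemma}\label{lem_rounds}
For $j\leq d-2$, the span $M_j$ is good and $M_j^+\subseteq M_{j+1}$.
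\end{lemma}
\begin{proof}
We start with a single scale $i<d$. Suppose that
$\beta=c(R_i,0)+\sum_lc_l\lambda_{i,l}$ has coefficients in $K_d$ and value in
$V_{i+1}$. By (\ref{eq_value}), this value is congruent modulo $V_{i+1}$ to
$$cR_i+\sum_l(c_{2l}-T_ic_{2l+1})\,y_{(2l+1)2^i}.$$
Lemma~\ref{lem_lead} therefore gives
\begin{equation}\label{eq_step}
c=0,\qquad c_{2l}=T_ic_{2l+1},\qquad\beta=\sum_lc_{2l+1}\lambda_{i+1,l}.
\end{equation}

Now let $\alpha\in M_j[h]$. Write $\alpha=\alpha_0+\dots+\alpha_d$ with
$\alpha_i\in K_i\Lambda_i+K_i(R_i,0)$, where no member of $\Lambda_i$ is used for
$i>j$. We remove $\alpha_0,\dots,\alpha_{h-1}$ in this order. When $\alpha_i$ is
the first remaining summand, $\alpha$ and all later summands have values in
$V_{i+1}$, and hence so does $\alpha_i$. We rewrite it by (\ref{eq_step}) and add
it to $\alpha_{i+1}$.

{\bf Case $h\leq j+1$:} The process shows that $\alpha$ lies in
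$\sum_{i=h}^{j+1}K_i\Lambda_i+\sum_{i\geq h}K_i(R_i,0)$. This is a $K_h$-space
contained in $M_{j+1}$.

{\bf Case $h\geq j+2$:} When we reach $i=j+1$, the coefficients $c_l$ of
$\Lambda_{j+1}$ have all come from $\alpha_j$, so they lie in $K_j$. Since
$T_{j+1}\notin K_j$, the equations $c_{2l}=T_{j+1}c_{2l+1}$ force them to be zero.
Hence $\alpha\in\sum_{i\geq h}K_i(R_i,0)$. This is again a $K_h$-space contained
in $M_{j+1}$, and all its shifts are zero.

So $M_j^+\subseteq M_{j+1}$. Every shift in $M_j$ lies in
$K_j\delta\subseteq\Delta_{d-1}$, and hence in $\Delta_h$ for all $h<d$. The
shifts in $M_j[d]$ are zero by the second case. Thus $M_j$ is good.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm_main}]
Suppose that a sentence $\phi\in\LL$ of depth $q$ defines $H$. Take $d=e(q)+2$. By
Lemma~\ref{lem_link}, $M_0$ links $w$ to $w'$. By Lemma~\ref{lem_rounds},
$M_0^{(e(q))}$ is contained in $M_{d-2}$ and is good. Theorem~\ref{thm_collapse}
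gives $w\models\phi\Leftrightarrow w'\models\phi$. By transfer, $\phi$ holds in
exactly the words of ${}^*H$. This contradicts $w\in{}^*H$ and $w'\notin{}^*H$.
\qed\end{proof}

\section{Proof of Lemma \ref{lem_quant}}\label{sec_lemma}
Fix $A=\sum_hK_h\Gamma_h$ and $N,N',\chi,\chi'$ as in the lemma. We cut $[0,N)$
and $[0,N')$ into corresponding intervals that carry the same periodic pattern.
The essential point is that the period of an interval lies in $I_h$ if its length
lies in $V_h\setminus V_{h+1}$. Its density is then a permitted coefficient for
its length.

\subsection{Boundary Points and Intervals}
For $n\in\Nat$ let $K_{h,n}=\{x/m_{h,n}\mid x\in\sZ,\ |x|\leq m_{h,n}^2\}$. These
sets increase with $n$, and their union is $K_h$. Let $B_n$ be the set of all
combinations
$$\sum_h\sum_{\gamma\in\Gamma_h}c_{h,\gamma}\,\gamma
\qquad\text{with }c_{h,\gamma}\in K_{h,n}.$$
The $B_n$ are internal and increasing, their union is $A$, and $|B_n|\in I_d$.
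Consider the internal sets of integers
$$E=\{z\in[0,N]\mid\chi(z)\neq\chi(z-\delta)\},\quad
E'=\{z\in[0,N']\mid\chi'(z)\neq\chi'(z-\delta)\}.$$

\begin{lemma}\label{lem_defect}
Every element of $E$ is a value of $A$, and every element of $E'$ is an image of
$A$.
\end{lemma}
\begin{proof}
Let $z\in[0,N]$ have level $h<d$, with nearest pair $(x,t)$. As $\delta\in V_d$,
the number $z-\delta$ has the same level and the same nearest pair. As
$\delta\in\Delta_h$, the number $z+t$ is a partner of both. So $z\notin E$.

Let $z'\in[0,N']$, and choose $(x,t)\in A$ with $z'-x-t\in V_h$ and $h$ as large
as possible. If $h=d$, then $z'$ is an image of $A$. Assume $h<d$ and put
$z=z'-t$, so that $z-x\in V_h$. Suppose that $z-x_1\in V_{h+1}$ for some
$(x_1,t_1)\in A$. Then $x-x_1\in V_h$, so
$t-t_1\in\Delta_h\subseteq V_{h+1}$. This gives $z'-x_1-t_1\in V_{h+1}$, against
the choice of $h$. Hence $z$ has level $h$, and $(x,t)$ is nearest to it. Both
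$z'$ and $z'-\delta$ are partners of $z$, so $z'\notin E'$.
\qed\end{proof}

By saturation we can fix $n$ such that $B_n$ contains $(N,N'-N)$, its values
include $E$, and its images include $E'$. Let $\pi_0,\dots,\pi_L$ list the pairs
of $B_n$ whose values are integers in $[0,N]$, in increasing order of value. This
is an internal sequence, and $L\in I_d$. Write $\pi_i=(p_i,t_i)$ and
$p_i'=p_i+t_i$. By Lemma~\ref{lem_sign},
$$0=p_0<\dots<p_L=N,\qquad 0=p_0'<\dots<p_L'=N',$$
and these \emph{boundary points} include $E$ and $E'$ respectively. For $i<L$ put
$\ell_i=p_{i+1}-p_i$ and $\ell_i'=p_{i+1}'-p_i'$.

Let $f_i:\sZ\to X$ be the function of period $\delta$ with $f_i(j)=\chi(p_i+j)$
for $0\leq j<\delta$. No element of $E$ lies strictly between $p_i$ and
$p_{i+1}$, so this equation holds for all $0\leq j<\ell_i$. Let $\tau_i$ be the
least period of $f_i$. It divides $\delta$.

\begin{lemma}\label{lem_interval}
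Let $i<L$, and let $h$ be largest with $\ell_i\in V_h$. Then
$\ell_i'-\ell_i\in\Delta_h$ and $\tau_i\in I_h$. Moreover $\chi'(p_i'+j)=f_i(j)$
for $0\leq j<\ell_i'$.
\end{lemma}
\begin{proof}
The first claim holds because $(\ell_i,\ell_i'-\ell_i)=\pi_{i+1}-\pi_i\in A[h]$.

{\bf Case $h=d$:} Here $\ell_i'=\ell_i$ and $\tau_i\leq\delta\in I_d$. For
$0\leq j<\ell_i$ the pair $\pi_i$ is nearest to $p_i+j$, so $p_i'+j$ is a partner
of $p_i+j$.

{\bf Case $h<d$:} We first find an integer $z$ of level $h$ in the middle third of
$[p_i,p_{i+1})$. Every integer there has level at least $h$, as $\pi_i$ shows.
Suppose that all have a larger level. By saturation there is $n'\in\Nat$ such that
all are within $m_{d,n'}R_{h+1}$ of a value of $B_{n'}$. Their number is then at
most $|B_{n'}|(2m_{d,n'}R_{h+1}+1)\in V_{h+1}$, which contradicts
$\ell_i\notin V_{h+1}$.

So $z$ exists. For $0\leq j<\delta$ the integer $z+j$ also has level $h$, and
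$\pi_i$ is nearest to it. Define $f_i'$ from $\chi'$ and $p_i'$ as $f_i$ was
defined from $\chi$ and $p_i$. It describes $\chi'$ on $[p_i',p_{i+1}')$. Put
$o=z-p_i$ and let $u\in\Delta_h\cap I_d$. Since $\ell_i/3$ exceeds every element
of $V_{h+1}$, the number $o+j+u$ is smaller than both $\ell_i$ and $\ell_i'$.
Therefore
$$f_i(o+j)=\chi(z+j)=\chi'(z+j+t_i+u)=f_i'(o+j+u)\qquad(0\leq j<\delta).$$
Taking $u=0$ gives $f_i=f_i'$, which is the last claim.

For $m\in I_d\setminus I_h$ we may take $u=m!$, and so $\tau_i$ divides $m!$. Let
$m\in\sN$ be least such that $\tau_i$ divides $m!$. Then $m\leq k_d$. If $m$ were
not in $I_h$, then $m-1$ would lie in $I_d\setminus I_h$, against minimality.
Hence $\tau_i\leq m!\in I_h$.
\qed\end{proof}

\subsection{Treating Each Scale Separately}
In this subsection $X=\{0,1\}$. Let $\theta_i$ be the fraction of ones in a period
of $f_i$. By Lemma~\ref{lem_interval}, each pair $\theta_i(\pi_{i+1}-\pi_i)$ lies
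in $A^+$. But $L$ need not be finite, so their sum needs an argument.

\begin{lemma}\label{lem_classes}
There are $n'\in\Nat$ and a partition of $\{i\mid 0\leq i<L\}$ into internal sets
$J_0,\dots,J_d$ such that $|J_h|\in I_h$, and every $i\in J_h$ satisfies
$\ell_i\in V_h$ and $\tau_i\leq m_{h,n'}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_interval} and saturation, there is $n'\in\Nat$ such that every
$i<L$ satisfies
\begin{equation}\label{eq_class}
\ell_i\leq m_{d,n'}R_h\quad\text{and}\quad\tau_i\leq m_{h,n'}
\end{equation}
for some $h$. This remains true if $n'$ is increased.

For $h<d$, an \emph{$h$-cluster} is a subset of $B_n$ obtained by fixing the
coefficients of $\Gamma_0,\dots,\Gamma_h$. The $h$-clusters cover $B_n$, and their
number lies in $I_h$. The remaining generators have values in $V_{h+1}$. So we can
take $n'$ so large that, for every $h<d$, the values within an $h$-cluster differ
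by at most $m_{d,n'}R_{h+1}$.

Put $i$ into $J_h$ for the largest $h$ that satisfies (\ref{eq_class}). Clearly
$|J_d|\leq L\in I_d$. Let $h<d$ and $i\in J_h$. Since
$\tau_i\leq m_{h,n'}\leq m_{h+1,n'}$, maximality gives $\ell_i>m_{d,n'}R_{h+1}$.
So no later pair $\pi_{i'}$ shares an $h$-cluster with $\pi_i$. Hence $|J_h|$ is
at most the number of $h$-clusters.
\qed\end{proof}

\begin{lemma}\label{lem_sum}
We have $\sum_{i<L}\theta_i(\pi_{i+1}-\pi_i)\in A^+$.
\end{lemma}
\begin{proof}
It suffices to treat the sum over one set $J_h$. Choose, internally, coefficients
in the sets $K_{j,n}$ for every $\pi_i$. This gives coefficients for
$\pi_{i+1}-\pi_i$. Write $\pi_{i+1}-\pi_i=\mu_i+\eta_i$, where $\mu_i$ collects
the terms from the $\Gamma_j$ with $j<h$, and $\eta_i$ collects the rest.

In the sum over $J_h$, the coefficient of a generator in $\Gamma_j$ has absolute
value at most $2|J_h|m_{j,n}$, and its denominator divides
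$m_{h,n'}!\cdot m_{j,n}$. So it lies in $K_{\max(j,h)}$. In particular
$\sum_{i\in J_h}\theta_i\eta_i\in A$.

For $i\in J_h$, both $\ell_i$ and the value of $\eta_i$ lie in $V_h$, so
$\mu_i\in A[h]$. Let $\mathbf c_i$ be the coefficient vector of $\mu_i$, and let
$\mathbf c=\sum_{i\in J_h}\theta_i\mathbf c_i$. These vectors have the same finite
length, and all their entries lie in $K_h$. A linear form over $K_h$ that vanishes
on every $\mathbf c_i$ with $i\in J_h$ vanishes on $\mathbf c$, by transfer. By
linear algebra over $K_h$, the vector $\mathbf c$ is therefore a finite
$K_h$-linear combination of these $\mathbf c_i$. Hence
$\sum_{i\in J_h}\theta_i\mu_i\in K_hA[h]\subseteq A^+$.
\qed\end{proof}

\subsection{Evaluating the Quantifier}
\begin{proof}[of Lemma~\ref{lem_quant}]
By Lemma~\ref{lem_interval}, the intervals $[p_i,p_{i+1})$ and $[p_i',p_{i+1}')$
carry the prefixes of $f_i(0)f_i(1)\cdots$ of lengths $\ell_i$ and $\ell_i'$. The
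difference $\ell_i'-\ell_i$ is divisible by $m\tau_i$ for every positive
$m\in\Nat$.

Let $X$ be a monoid. If $\ell_i\in V_d$, the two prefixes are equal. Otherwise
their products are $g^eg'$ and $g^{e'}g'$, where $g$ is the product of one period
and $g'$ that of the common incomplete period. Both $e$ and $e'$ exceed $|X|$, and
$|X|!$ divides $e-e'$. So $g^e=g^{e'}$. Corresponding intervals thus have equal
products, and the first part follows by transfer.

Let $X=\{0,1\}$. Write the number of ones in the first prefix as
$\theta_i\ell_i+\varepsilon_i$. The two prefixes differ by complete periods, so
the second has $\theta_i\ell_i'+\varepsilon_i$ ones. Summing over $i$ gives
$$(c,c'-c)=\sum_{i<L}\theta_i(\pi_{i+1}-\pi_i)
+\Big(\sum_{i<L}\varepsilon_i\Big)(1,0).$$
The first sum lies in $A^+$ by Lemma~\ref{lem_sum}. Each $\delta\varepsilon_i$ is
an integer, $|\varepsilon_i|\leq\delta$, and $L\in I_d$. So
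$\sum_i\varepsilon_i\in K_d$, and the second term lies in $A$.
\qed\end{proof}

\section{Discussion}
A deterministic one-counter language in $\AC$ can need more arithmetic than
addition, and neither counting nor finite monoid quantifiers make up for this. So
context-freeness does not reduce lower bounds for $\TC$ to lower bounds for
$\MAJ[<]$.

Two features of the theorem cannot be dropped. The first is that quantifiers bind
single variables. Majority over pairs defines multiplication \cite{bis}, and hence
$H$. The second is the factor $2$. For the language $\{a^nba^n\mid n\geq0\}^*$ the
numbers $n_i$ are alternating sums of run lengths, so each is a difference of two
counts, and the language is definable in $\LL$.

Our argument treats all monoid quantifiers as free, so it cannot exclude a regular
language. In particular it does not decide the question, raised in \cite{ks},
whether $\MAJ[<,+]$ defines the word problem of a non-solvable finite group. It
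also leaves open whether some visibly pushdown language in $\AC$ lies outside
$\FO[<,+]$.

\end{document}
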